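# The exact Bellman function of the Carleson embedding theorem from Hölder's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the formula of Melas and Vasyunin–Volberg for the Bellman function of the dyadic Carleson embedding theorem. It rests on one telescoping inequality with a free parameter $t$, which is shown to be sharp by means of the power $r^{-t}$. Positive $t$ gives the upper Bellman function and negative $t$ gives the lower one. The argument covers all exponents $1<p<\infty$, two-sided Carleson bounds, boundary measures and general trees.

## 1. The theorem

Fix $1<p<\infty$ and $0\le m<M$, and put $q=p/(p-1)$. The letters $J,L$ denote dyadic subintervals of $I=[0,1)$, and $\langle f\rangle_J$ is the mean of $f$ over $J$.

A *configuration* consists of a real function $\phi\in L^p(I)$, a nonnegative Borel measure $\mu$ on $I$, and numbers $\alpha_J\ge0$, such that
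$$
A_J:=\frac1{|J|}\Big(\mu(J)+\sum_{L\subseteq J}\alpha_L\Big)\in[m,M]\qquad\text{for all }J .
$$
Its *data* $x=(x_1,x_2,x_3)$ and its *value* $S$ are
$$
x=\big(\langle\phi\rangle_I,\ \langle|\phi|^p\rangle_I,\ A_I\big),\qquad
S=\int_I|\phi|^p\,d\mu+\sum_J\alpha_J|\langle\phi\rangle_J|^p .
$$
For $|x_1|^p\le x_2$ and $m\le x_3\le M$, let $\mathbf B_{\max}(x)$ and $\mathbf B_{\min}(x)$ be the supremum and the infimum of $S$ over all configurations with data $x$. Both vanish when $x_2=0$, so we assume $x_2>0$. Put
$$
s=\frac{|x_1|^p}{x_2}\in[0,1],\qquad k=\frac{x_3-m}{M-m}\in[0,1].
$$
For $k>0$ and $t\le 1/p$, define
$$
R(t)=\Big(\frac{1-t+kt}{1-t}\Big)^p\frac{1-pt}{1-pt+kpt},\qquad
V(t)=\frac{k}{(1-t)^p(1-pt+kpt)} .
$$

**Theorem.**

**(a)** If $k>0$, the equation $R(t)=s$ has exactly one root $t_+\in[0,1/p]$, and
$$\mathbf B_{\max}(x)=mx_2+(M-m)V(t_+)\,x_2 .$$
If $k=0$, then $\mathbf B_{\max}(x)=mx_2$.

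**(b)** If $s>(1-k)^{p-1}$, the equation $R(t)=s$ has exactly one root $t_-\le0$, and
$$\mathbf B_{\min}(x)=mx_2+(M-m)V(t_-)\,x_2 .$$
Otherwise $\mathbf B_{\min}(x)=mx_2$.

**(c)** Neither function changes if we require $d\mu=m\,dx$. When $x_1>0$, we may also require $\phi\ge0$.

For $p=2$, substitute $t=2a(M-m)$. Then (a) says that, for $x_3>m$,
$$
\mathbf B_{\max}(x)=\frac{(x_3-m)x_2}{[1-2a(M-m)]^2\,[1-4a(M-x_3)]}+mx_2,
$$
where $a$ is the unique root in $[0,\frac1{4(M-m)}]$ of
$$
\frac{x_1^2}{x_2}=\Big[\frac{1-2a(M-x_3)}{1-2a(M-m)}\Big]^2\,\frac{1-4a(M-m)}{1-4a(M-x_3)} .
$$
This is the main theorem of Vasyunin and Volberg [VV, Theorem 3]. Part (c) with $m=0$, $M=1$ gives their Theorem 2, and part (b) gives their Theorem 4. The $L^p$ formulas derived there correspond to $t=q(M-m)a|a|^{p-2}$.

## 2. Earlier proofs and what is new

Nazarov and Treil [NT] introduced the problem for $p=2$, $m=0$, $M=1$, $\mu=0$, and found the majorant $4\big(x_2-x_1^2/(1+x_3)\big)$. Its $L^p$ analogue is derived by Lai [L]. These majorants give the best embedding constant, but not the exact function. We know of three proofs for the exact function.

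* Melas [M] treated $m=0$, $M=1$, $\mu=0$ for all $p$ and on trees. He identifies the problem with a localized problem for the maximal operator. He computes the two-variable Bellman function of that operator by linearizing it, and then solves a further optimization problem involving this implicitly defined function.
* Vasyunin and Volberg [VV] found the general formulas by solving a Monge–Ampère equation. They prove concavity of the implicitly defined solution through its $3\times3$ Hessian, and they construct infinite self-similar test functions. They give the details for $\mathbf B_{\max}$ with $p=2$. The verification for $\mathbf B_{\min}$, for $p\ne2$ and for trees is left to the reader.
* Nikolidakis [N] rederived Melas's variational formula using decreasing rearrangements and the Hardy operator, and identified the extremal power profile. This work takes as inputs the two-variable Bellman function, Melas's reduction to the maximal operator, and Melas's optimization lemma.

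**The formulas are known; the contribution here is the proof.** The point is to hold the parameter $t$ fixed along the whole tree, whereas in [VV] it is an implicit function of the current data. For fixed $t$, the only convexity needed is Hölder's inequality. Sharpness then follows from a finite induction that preserves the data exactly. The proof uses no differential equation, Hessian, maximal function, rearrangement or martingale convergence, and there is no auxiliary optimization problem. The upper and lower functions are obtained by the same computation.

Several ingredients have precedents. For $\mu=0$ and $t=1/p$, Lemma 1 is the bound of [NT, L], and its telescoping scheme is theirs. For $k=1$ and $t\ge0$, it is the counterpart of Melas's one-parameter inequality for the maximal operator. A Bellman function with a free parameter is used for matrix weights in [CT]. Operations (i) and (iii) in Step 2 are the ones behind the usual "main inequality" of the Bellman method. Riemann sums for the Hardy operator appear, through an infinite construction, in [NM]. The test function in Step 3 is, for $t>0$, the profile in [N].

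## 3. Proof of the theorem

### Step 0. Normalization

Sum the inequalities $m|L|\le |L|A_L$ over all $L\subseteq J$ of length $2^{-n}$. For large $n$ this gives
$$m|J|\le\mu(J)+\sum_{|L|\le2^{-n}}\alpha_L .$$
The last sum is the tail of a convergent series. Hence $m|J|\le\mu(J)\le M|J|$ for every $J$, and so $d\mu=w\,dx$ with $m\le w\le M$.

It follows that
$$(w,\alpha)\mapsto\Big(\frac{w-m}{M-m},\frac{\alpha}{M-m}\Big)$$
is a bijection onto the configurations with bounds $0$ and $1$. It sends $x_3$ to $k$ and $S$ to $(S-mx_2)/(M-m)$. So from now on we assume
$$m=0,\qquad M=1,\qquad x_3=k,\qquad d\mu=w\,dx,\qquad 0\le w\le1 .$$

### Step 1. The inequality

**Lemma 1.** For every configuration and every real $t<1$,
$$
(p-1)t\,S+\frac{|x_1|^p}{(1-t+kt)^{p-1}}\le\frac{x_2}{(1-t)^{p-1}} . \tag{1}
$$

*Proof.* Put $c=(p-1)t$. The affine function $h(u)=1-t+tu$ is positive on $[0,1]$. Let $\psi=h^{1-p}$. We have $h\le1$ if $c\ge0$, and $h\ge1$ if $c\le0$. In both cases $\psi'=-c\,h^{-p}\le-c$, so
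$$
\psi(v)+c(v-u)\le\psi(u)\qquad(0\le u\le v\le1). \tag{2}
$$
For functions $f\in L^p(J)$ and $u:J\to[0,1]$, apply Hölder's inequality to the product $f\,h(u)^{-1/q}\cdot h(u)^{1/q}$. Since $h$ is affine, this gives
$$
|\langle f\rangle_J|^p\,\psi(\langle u\rangle_J)\le\big\langle|f|^p\psi(u)\big\rangle_J . \tag{3}
$$

Let $E_J=|J|\,|\langle\phi\rangle_J|^p\,\psi(A_J)$. The mean of $A_{J'}$ over the children $J'$ of $J$ is $A_J-\alpha_J/|J|$. Use (2), and then (3) with $f=\langle\phi\rangle_{J'}$ and $u=A_{J'}$ on each child:
$$
E_J+c\,\alpha_J|\langle\phi\rangle_J|^p
\le|J|\,|\langle\phi\rangle_J|^p\,\psi\Big(A_J-\frac{\alpha_J}{|J|}\Big)
\le\sum_{J'}E_{J'} . \tag{4}
$$

Suppose first that $\alpha$ vanishes from generation $n$ onward. For $J$ of generation $n$ we then have $A_J=\langle w\rangle_J$, so (3) and (2) give
$$
E_J\le\int_J|\phi|^p\psi(w)\le\int_J|\phi|^p\big(\psi(0)-cw\big). \tag{5}
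$$
Add (4) over generations $0,\dots,n-1$ and (5) over generation $n$. The sum telescopes to $E_I+cS\le\psi(0)x_2$, which is (1).

In general, replace $\alpha$ by $0$ from generation $n$ onward. This preserves $0\le A_J\le1$. As $n\to\infty$, the resulting $k$ and $S$ increase to the original ones, and (1) passes to the limit. ∎

### Step 2. The examples

Let $\mathcal K$ be the set of quadruples $(x_1,x_2,k,S)$ arising from configurations with $\mu=0$. It has three properties.

**(i) $\mathcal K$ is convex.** Take two configurations and $0<\theta<1$. Tile $(0,\theta)$ and $(\theta,1)$ by their maximal dyadic subintervals. Put a rescaled copy of the first configuration on each tile of $(0,\theta)$, and of the second on each tile of $(\theta,1)$, multiplying the $\alpha$'s by the length of the tile. If $J$ lies in no tile, set $\alpha_J=0$. Such a $J$ is a union of tiles $T$ up to a null set, so $A_J$ is a weighted mean of numbers $A_T\le1$. We thus get a configuration, and its quadruple is the average of the two given ones with weights $\theta$ and $1-\theta$.

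**(ii) $(x_1,x_2,0,0)\in\mathcal K$ whenever $|x_1|^p\le x_2$.** Take $\alpha=0$ and use (i) to mix the two constant functions $\pm x_2^{1/p}$. If $x_1>0$, mix the constants $0$ and $(x_2/x_1)^{1/(p-1)}$ instead, so that $\phi\ge0$.

**(iii) If $(x_1,x_2,k,S)\in\mathcal K$, then $(x_1,x_2,1,S+(1-k)|x_1|^p)\in\mathcal K$.** Add $1-k$ to $\alpha_I$.

**Lemma 2.** Let $g\in L^p(0,1)$, $G(r)=\frac1r\int_0^rg$, and $0<k\le1$. For every $n\ge1$,
$$
\Big(\int_0^1g,\ \int_0^1|g|^p,\ k,\ S_n\Big)\in\mathcal K,\qquad\text{where }\ S_n=\frac kn\sum_{i=1}^n\Big|G\Big(\frac{ik}n\Big)\Big|^p .
$$

*Proof.* Let $F(r)=\frac1r\int_0^r|g|^p$. For $0<r<r'\le1$,
$$
\big(G(r),F(r),1,\sigma\big)\in\mathcal K\ \Longrightarrow\ \Big(G(r'),F(r'),\frac r{r'},\frac r{r'}\sigma\Big)\in\mathcal K. \tag{6}
$$
To see this, average the first point, with weight $r/r'$, and the point in (ii) given by the means of $g$ and $|g|^p$ over $(r,r')$.

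Put $r_j=jk/n$ and $\sigma_j=\frac1j\sum_{i\le j}|G(r_i)|^p$. We claim that $(G(r_j),F(r_j),1,\sigma_j)\in\mathcal K$ for $1\le j\le n$. For $j=1$ this follows from (ii) and (iii). To pass from $j$ to $j+1$, apply (6) and then (iii), noting that
$$\tfrac j{j+1}\sigma_j+\tfrac1{j+1}|G(r_{j+1})|^p=\sigma_{j+1}.$$
Finally take $j=n$ and, if $k<1$, apply (6) with $r=k$ and $r'=1$. ∎

### Step 3. The examples match the inequality

If $k=0$, then $\mu$ and $\alpha$ vanish, so $S=0$ as claimed. Assume $k>0$.

**The roots.** The function $Q(t)=(1-t)(1-t+kt)$ is positive and strictly decreasing for $t<1$. For $t<1/p$,
$$
\frac{R'(t)}{R(t)}=pk\Big(\frac1{Q(t)}-\frac1{Q(pt)}\Big).
$$
So $R$ increases strictly on $(-\infty,0]$, from the limit $(1-k)^{p-1}$ to $1$. It decreases strictly on $[0,1/p]$, from $1$ to $0$. This proves the existence and uniqueness of $t_\pm$. If $t=0$ is a root, then $s=1$, so $\phi$ is constant and $S=kx_2=V(0)x_2$.

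**The main case.** Suppose $R(t)=s$ with $t<1/p$ and $t\ne0$. Take
$$
g(r)=\xi\,(r/k)^{-t}\quad(0<r\le k),\qquad g(r)=\xi\quad(k<r<1).
$$
Then
$$
\int_0^1g=\xi\,\frac{1-t+kt}{1-t},\qquad\int_0^1|g|^p=|\xi|^p\,\frac{1-pt+kpt}{1-pt}. \tag{7}
$$
The equation $R(t)=s$ says exactly that we can choose $\xi\neq0$ to make these integrals equal to $x_1$ and $x_2$.

On $(0,k]$ we have $G=g/(1-t)$. So Lemma 2 gives configurations with data $x$ and values
$$
S_n=\frac{k|\xi|^p}{(1-t)^p}\cdot\frac1n\sum_{i=1}^n\Big(\frac in\Big)^{-pt}
\ \longrightarrow\ S_*:=\frac{k|\xi|^p}{(1-t)^p(1-pt)}=V(t)\,x_2 .
$$
The number $S_*$ gives equality in (1). Indeed, after substituting (7) and dividing by $|\xi|^p(1-t)^{-p}$, equality in (1) reads
$$
\frac{(p-1)kt}{1-pt}+1-t+kt=(1-t)\,\frac{1-pt+kpt}{1-pt},
$$
and both sides equal $1-t+kpt(1-t)/(1-pt)$.

Lemma 1 therefore says that
$$t\,(S-S_*)\le0$$
for every configuration with data $x$. Hence $S_*=\mathbf B_{\max}(x)$ if $t>0$, and $S_*=\mathbf B_{\min}(x)$ if $t<0$.

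Two cases remain.

**The supremum when $x_1=0$.** Here $t_+=1/p$, and (1) gives $S\le q^px_2=V(1/p)x_2$. Conversely, fix $0<t<1/p$ and choose $\xi$ in (7) so that $\int|g|^p=x_2$. Apply Lemma 2 to $g$ and to $-g$, and average the two points. We get $(0,x_2,k,S_n)\in\mathcal K$ with $S_n\to V(t)x_2$. Now let $t\uparrow1/p$.

**The infimum when $s\le(1-k)^{p-1}$.** Since $S\ge0$, it suffices to show that $(x_1,x_2,k,0)\in\mathcal K$. If $k=1$, then $x_1=0$, and (ii) and (iii) give this point. If $k<1$, it is the average, with weights $k$ and $1-k$, of
$$(0,0,1,0)\qquad\text{and}\qquad\Big(\frac{x_1}{1-k},\frac{x_2}{1-k},0,0\Big).$$
The first point is in $\mathcal K$ by (ii) and (iii). The second is in $\mathcal K$ by (ii), because $s\le(1-k)^{p-1}$.

This proves (a) and (b). All our examples have $\mu=0$, which means $d\mu=m\,dx$ before normalization. When $x_1>0$, they are assembled from nonnegative constants. This proves (c). ∎

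## 4. General trees

Let $(X,\mu_0)$ be a probability space with a tree $\mathcal T$ in the sense of [M]. That is, the root is $X$, each node is partitioned into at least two and at most countably many children of positive measure, and the largest measure of a node in generation $n$ tends to $0$. Null overlaps between children are discarded. Define configurations as before, with $|J|=\mu_0(J)$.

When a measure $\mu$ is allowed, we assume that $\mathcal T$ generates the $\sigma$-algebra. Some such assumption is implicit in the tree statement of [VV]: without it the Carleson condition does not bound the density of $\mu$, and the supremum can be infinite. No such assumption is needed for Melas's problem, where $m=0$ and $\mu=0$.

**The theorem holds for every such tree.** In Step 0, the inequalities $m\mu_0\le\mu\le M\mu_0$ pass from the nodes to the $\sigma$-algebra by the monotone class theorem. Step 1 is unchanged, with means over children weighted by $\mu_0$. Its sums over a generation converge because each term is at most a constant times $\int_J|\phi|^p\,d\mu_0$.

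In Step 2, let $\mathcal K$ be the set of quadruples attainable, with $\mu=0$, on *every* node $J$, equipped with its subtree and normalized measure. The proofs of (i)–(iii) then apply once we can tile $J$, up to a null set, by two families of nodes with total measures $\theta|J|$ and $(1-\theta)|J|$.

To construct this tiling, list the children of $J$. Put them in the first family as long as their total measure does not exceed $\theta|J|$. Set aside the first child that does not fit, and put all later children in the second family. Repeat inside the child set aside, using the unused part of the quota. The unused quota is always less than the measure of the node set aside, and that measure tends to $0$. So the two families have the required measures.

Lemma 2 and Step 3 use only (i)–(iii) and Lemma 1, so they apply unchanged. ∎
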